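\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{An Aztec diamond theorem for arbitrary zigzag polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Aztec diamond theorem and its relatives count the tilings of special polygons by perfect powers of small primes. We determine what survives of these powers for an arbitrary polygon with zigzag sides on an arbitrary periodic minimal lattice. Dilate the polygon by $n$ and allow a large but bounded number of dents in its boundary. The largest power of a prime $p$ dividing all the resulting tiling numbers has exponent $e_pn^2+O(n\log n)$. The constant $e_p$ is rational, and it vanishes unless the spectral data of the lattice have bad reduction at $p$. For dominoes we give a variational formula for a power of $2$ that divides the number of tilings of every simply connected region and is sharp in this sense.
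\end{abstract}
\maketitle

\section{Introduction}

By a \emph{lattice} we mean a doubly periodic dissection of the plane into black and white polygonal \emph{cells}, in which cells sharing an edge have different colors. The corners of the cells are the \emph{lattice points}. A \emph{region} is a union of cells that is homeomorphic to a closed disc. A \emph{tiling} is a partition of its cells into adjacent pairs, and $\M(R)$ is the number of tilings of $R$.

We always assume that the dual graph of the lattice is \emph{minimal} \cite{GK}. This means that its zigzag paths are neither closed nor self-intersecting, and that no two of them traverse two common edges in the same order. Examples are the square and triangular lattices, the square lattice with a periodic set of parallel diagonals drawn in, and the fortress, dragon and dungeon lattices.

\begin{theorem}[Elkies, Kuperberg, Larsen and Propp \cite{EKLP}]\label{aztec}
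The Aztec diamond of order $n$ has $2^{n(n+1)/2}$ domino tilings.
\end{theorem}

Douglas \cite{Doug} and Lai \cite{Lai} found further powers of $2$ on the square lattice with diagonals drawn in. Fortresses give powers of $5$ and Aztec dungeons give powers of $13$; see \cite{Propp,CiucuPP,Speyer}. In each case the exponent is proportional to the area, and the proof depends on the special shape of the region. Propp's list \cite{Propp} also asks about prime powers in tiling numbers that have no product formula. Results in that direction include \cite{CiucuRS,Cohn,Dunk} and the following general one.

\begin{theorem}[Barkley and Liu \cite{BL}]\label{channels}
If the black--white adjacency matrix of a tileable region $R$ has corank $c$ modulo $2$, then $2^c$ divides $\M(R)$.
\end{theorem}

The exponent here is bounded by the perimeter. For the Aztec diamond it is only $n$. We ask which primes occur with an exponent of the order of the area, and what that exponent is, when the shape is arbitrary.

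Let $u_1,w_1,\dots,u_r,w_r$ be lattice paths, considered up to translation by periods. Suppose that the displacements of $w_1,\dots,w_r$ are periods and form the consecutive sides of a simple polygon $P$. Suppose also that, for each $i$, the cells on the left of the edges of $w_i$ all have the same color. A \emph{zigzag polygon} is a sequence of tileable regions $R_n$, defined for large $n$, whose counterclockwise boundaries are
\[
u_1w_1^n\,u_2w_2^n\cdots u_rw_r^n .
\]
Aztec diamonds, Douglas' regions and dilated hexagons are examples. The polygon $P$ need not be convex and may have any number of sides.

A \emph{boundary cell} of $R$ is a cell of $R$ with an edge on $\partial R$. Remove at most $j$ black boundary cells and equally many white ones in all possible ways, and let $\M_j(R)$ be the greatest common divisor of the resulting numbers of tilings. Thus $\M_j(R)$ is the factor of $\M(R)=\M_0(R)$ that survives $j$ pairs of dents. We write $v_p$ for the exponent of the prime $p$.

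A lattice has finitely many \emph{bad} primes, at which its spectral data have bad reduction. They are defined in Section \ref{sec:bundle}. The triangular lattice has none. For the square lattice, with or without a periodic set of parallel diagonals, every odd prime is good.

\begin{theorem}\label{main}
Let $(R_n)$ be a zigzag polygon on any lattice, and let $p$ be a prime. There is a rational number $e_p\geq0$ such that $v_p(\M(R_n))\geq e_pn^2-O(n)$ and, for every sufficiently large fixed $j$,
\begin{equation}\label{maineq}
v_p(\M_j(R_n))=e_pn^2+O(n\log n).
\end{equation}
Moreover, $e_p=0$ unless $p$ is a bad prime of the lattice.
\end{theorem}

In particular, one of the dented regions has exactly the exponent in (\ref{maineq}). We do not prove that $R_n$ itself does.

For dominoes the exponent can be described for every tileable region $R$. Give each edge of $\partial R$ the color of the adjacent cell of $R$. The boundary then splits into white arcs, numbered $0,\dots,d$, and as many black arcs. Let $V_\Z$ be the group of integer combinations of the symbols $[0],\dots,[d]$ with coefficient sum zero. Put $V=V_\Z\otimes\Q_2$ and $N^0=V_\Z\otimes\Z_2$.

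A \emph{bishop path} is a path along diagonals of black squares of $R$, which may turn at their centers. A \emph{bishop line} is a line of slope $\pm1$ through centers of black squares. For a bishop line $\ell$, let $V^+_\ell$ and $V^-_\ell$ be the subspaces of $V$ spanned by the differences $[s]-[t]$ such that a bishop path joins the closed arcs $s$ and $t$ weakly above $\ell$, respectively weakly below $\ell$.

A \emph{full module} is the $\Z_2$-span of a basis of $V$. For a full module $N$ and a subspace $W$, let $\iota(N,W)$ be the base $2$ logarithm of the generalized index $[N\cap W:N^0\cap W]$. Define
\[
F_{\pm}(N)=\sum_{\ell\text{ of slope }\pm1}\bigl(\iota(N,V_\ell^+)+\iota(N,V_\ell^-)-\iota(N,V)\bigr).
\]
Only the lines meeting $R$ contribute. Any two full modules $N,N'$ have bases of the form $(v_s)$ and $(2^{\sigma_s}v_s)$. We call $\sigma_1\geq\dots\geq\sigma_d$ their \emph{relative exponents}. Finally, put
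\begin{equation}\label{edef}
e(R)=\max_{N,N'}\Bigl(F_+(N)+F_-(N')-\iota(N',V)-\sum_{s=1}^d\frac{\sigma_s(\sigma_s+1)}2\Bigr).
\end{equation}

\begin{theorem}\label{domino}
Let $R$ be a tileable region of the square lattice.

(a) The maximum in (\ref{edef}) exists, and $2^{e(R)}$ divides $\M(R)$.

(b) If $R$ has $d+1$ white arcs and diameter at most $n$, and $j\geq4d^2$, then
\[
v_2(\M_j(R))=e(R)+O(n\log n),\qquad v_p(\M_j(R))=O(n\log n)\quad(p\text{ odd}).
\]
The implied constants depend only on $d$, $j$ and $p$.
\end{theorem}

For the Aztec diamond of order $n$ we have $d=1$. There are $n+1$ parallel bishop lines that join the two white arcs, say of slope $1$, and $n$ lines of the other slope that separate them. So (\ref{edef}) is the maximum of $(n+1)\sigma-\sigma(\sigma+1)/2$, which is $n(n+1)/2$. Part (a) therefore gives the full power in Theorem \ref{aztec}. It also contains the domino case of Theorem \ref{channels}; see Remark \ref{corank}.

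We evaluate $e(R)$ for a family of shapes with arbitrarily many sides. Draw a Young diagram $\lambda$ in French notation, then turn and scale it so that its edges become diagonals of unit squares. Let $A(\lambda)$ be the union of these squares, those coming from vertical edges being black. A square diagram gives an Aztec diamond.

Walk down the staircase boundary of $\lambda$, writing $\U$ for each horizontal step and $\D$ for each vertical step. Add one $\U$ at the beginning and one $\D$ at the end, and call the word $W_0$. Obtain $W_{k+1}$ from $W_k$ by deleting all factors $\U\D$ simultaneously, and let $m_k$ be the number of letters $\U$ in $W_k$.

\begin{theorem}\label{young}
If $W_0$ is a Dyck word, then $e(A(\lambda))=m_1+m_2+m_3+\cdots$.
\end{theorem}

We prove these theorems by realizing the Kasteleyn cokernel \cite{Kup} of a region as the cohomology of a vector bundle of rank $d$ on an arithmetic surface. The construction rests on Fock's description of dimer weights \cite{Fock}, and describes the bundle by filtrations as in \cite{Kly}. Lozenge regions have earlier been related to graded modules by Okounkov \cite{Ok} and to syzygy bundles by Cook and Nagel \cite{CN}. The sharpness proof combines Langton's method of semistable reduction \cite{Lan} with an estimate of Dwork and Robba \cite{DR}.

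\section{Regions and vector bundles}\label{sec:bundle}

In this section we attach to each region a vector bundle whose rank depends only on the number of white arcs. The arcs and the group $V_\Z$ are defined on any lattice as they were above.

Fix periodic Kasteleyn signs on the dual graph. Let $K$ be the resulting signed matrix from the white cells of a tileable region $R$ to its black cells, so that $|\det K|=\M(R)$.

\begin{lemma}\label{dents}
$\M_j(R)$ is the product of all but the $j$ largest invariant factors of $K$.
\end{lemma}

\begin{proof}
No cycle in the dual graph of $R$ encloses a boundary cell. Hence the numbers defining $\M_j(R)$ are, up to sign, minors of $K$ that omit at most $j$ rows. They are all multiples of the stated product.

On a minimal torus graph, each vertex of the Newton polygon is attained by a unique perfect matching \cite{IU}. Applying this to finite covers, we see that the lift of such a matching to the plane has no alternating cycle. (On the square lattice, take the brick wall tiling.) Its tiles that lie in $R$ index a triangular submatrix of $K$ with diagonal entries $\pm1$. All other cells of $R$ are boundary cells.

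The Schur complement $K'$ of this submatrix has the same cokernel as $K$, and its minors count tilings of $R$ with boundary cells removed. The minors of $K'$ that omit at most $j$ rows have the stated product as their greatest common divisor.
\end{proof}

\begin{definition}
\emph{Spectral data} over a field $\Bbbk$ of characteristic zero consist of a smooth projective geometrically connected curve $C$, a finite set $S\subset C(\Bbbk)$, a line bundle $L$, and a divisor $D_x$ supported on $S$ for every cell and every lattice point $x$. Writing $L_x=L(D_x)$, we require the following.
\begin{enumerate}
\item[(S1)] Let a white cell $w$ and a black cell $b$ share the edge $ff'$, oriented counterclockwise around $w$. Then $D_f=D_w+\alpha$, $D_{f'}=D_w+\beta$ and $D_b=D_w+\alpha+\beta$ for some distinct $\alpha,\beta\in S$.
\item[(S2)] $H^0(L_f)=H^1(L_f)=0$ for every lattice point $f$.
\item[(S3)] For every period $\tau$, the divisor $D_{x+\tau}-D_x$ is principal and independent of $x$.
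\end{enumerate}
It follows that $L_w$ has only $H^1$, that $L_b$ has only $H^0$, and that both spaces are lines. The exact sequence
\begin{equation}\label{koszul}
0\to L_w\to L_f\oplus L_{f'}\to L_b\to0,
\end{equation}
whose maps are $(1,-1)$ and addition, gives an isomorphism $\kappa\colon H^1(L_w)\to H^0(L_b)$. The last requirement is:
\begin{enumerate}
\item[(S4)] In suitable bases of these lines, the maps $\kappa$ are the Kasteleyn signs.
\end{enumerate}
\end{definition}

We use the following result of Fock \cite{Fock} and of Boutillier, Cimasoni and de Tili\`ere \cite{BCT}. Every periodic Kasteleyn operator with positive weights on a minimal graph is gauge equivalent to one with entries
\begin{equation}\label{fock}
\frac{E(\alpha,\beta)}{\theta(t+D_f)\,\theta(t+D_{f'})}.
\end{equation}
Here $E$ and $\theta$ are the prime form and theta function of a compact Riemann surface, and $\alpha\neq\beta$ are points attached periodically to the two zigzag paths through the edge. The discrete Abel map $D$ satisfies (S1) and (S3), and the denominators are nonzero.

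This gives spectral data over $\mathbb C$. Indeed, let $L$ be the bundle of Euler characteristic zero that corresponds to $t$. The nonvanishing of the denominators is (S2). By Serre duality, $\kappa^{-1}$ is the residue at $\alpha$ of the product of a section of $L_b$ and a section of $\omega_C\otimes L_w^{-1}$. In the standard bases this product is
\[
\frac{\theta(t+D_b-u)\,\theta(t+D_w+u)}{E(u,\alpha)\,E(u,\beta)},
\]
and its residue is the reciprocal of (\ref{fock}), up to a global sign.

Condition (S4) prescribes the alternating product of the maps $\kappa$ around each lattice point. By (S3), conditions (S2) and (S4) amount to finitely many algebraic conditions. We may therefore define the data over a finitely generated ring and specialize them to a number field.

A prime $p$ is \emph{good} if there are spectral data over a finite extension of $\Q_p$ such that $C$ has smooth reduction, the points of $S$ remain distinct, and (S2) holds for the reduction. Otherwise $p$ is \emph{bad}. Since data exist over a number field, there are only finitely many bad primes.

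For the square lattice we need explicit data. Use diagonal coordinates $x=(x_1,x_2)$ in which the black centers form $\Z^2$, the white centers form $(\Z+\frac12)^2$, and the bishop lines of slope $1$ are the lines $x_1=i$. Take $L=\cO_C$ and
\begin{gather}
C\colon\ (X-1)(Y-1)=2\quad\text{in }\mathbb P^1\times\mathbb P^1,\label{conic}\\
D_x=\lfloor x_1\rfloor[X=\infty]-\lceil x_1\rceil[X=0]+\lfloor x_2\rfloor[Y=\infty]-\lceil x_2\rceil[Y=0].\notag
\end{gather}
Conditions (S1)--(S3) are clear. Use the section $X^iY^j$ for the black square $(i,j)$, and the differential $X^{-i}Y^{-j}\,dX/(X(X+1))$ for the white square $(i+\frac12,j+\frac12)$. The products for the four types of dominoes are
\[
\frac{dX}{X(X+1)},\qquad\frac{dX}{X+1},\qquad\frac{dX}{X(X-1)},\qquad\frac{dX}{X-1}.
\]
Their residues at the pole with $X\in\{0,\infty\}$ are $1,-1,-1,-1$. For exactly two of the four types, $\alpha$ is the other pole. So the four values of $\kappa$ are signs with product $-1$, which is (S4).

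In genus zero (\ref{fock}) is simply $\alpha-\beta$. The points $0,1,\infty$ give data for the triangular lattice. For the square lattice with diagonals, attach $0$ and $\infty$ to the two families of zigzag paths that cross the diagonals, and $\pm1$ to the remaining paths according to their direction. This justifies the statements about good primes in the Introduction.

We now construct the bundle. Join the center of each black cell $b$ of $R$ to each of its corners $f$ by a \emph{spoke}, oriented from $f$ to $b$. The spokes cut $b$ into triangles. Merge each triangle with the white cell of $R$ across its base, and collapse the triangles whose base lies on $\partial R$. This gives a cell complex $X_R$ for $R$ relative to its white arcs:
\begin{itemize}
\item the $2$-cells are the enlarged white cells;
\item the $1$-cells are the spokes;
\item the $0$-cells are the black centers and the lattice points of $R$ not on white arcs.
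\end{itemize}
Give a spoke at $f$ the divisor $D_f$. Divisors can only increase when we pass from a cell to its boundary. So the cellular boundary maps define a complex of sheaves
\begin{equation}\label{monad}
\bigoplus_{\dim x=2}L_x\longrightarrow\bigoplus_{\dim x=1}L_x\longrightarrow\bigoplus_{\dim x=0}L_x .
\end{equation}

Put $V=V_\Z\otimes\Bbbk$. For $\alpha\in S$, the cells whose divisor has coefficient $D_x(\alpha)\geq i$ form a subcomplex of $X_R$. Let $V_\alpha^i$ be the span of the differences $[s]-[t]$ for which this subcomplex contains a path from arc $s$ to arc $t$. These subspaces decrease as $i$ increases. Let $E_R$ be the bundle of $V$-valued rational functions that are regular off $S$ and whose Laurent coefficient of order $-i$ at $\alpha$ lies in $V_\alpha^i$, for all $\alpha$ and $i$.

\begin{proposition}\label{bundle}
The hypercohomology of (\ref{monad}) is computed by the matrix $K$. The only homology sheaf of (\ref{monad}) is the middle one. It equals $L\otimes E_R$, and $H^0(L\otimes E_R)=H^1(L\otimes E_R)=0$.
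\end{proposition}

\begin{proof}
By (S2), the only cohomology groups of the terms are $\bigoplus_wH^1(L_w)$ and $\bigoplus_bH^0(L_b)$. The spectral sequence has one differential between them. To compute it, write a \v Cech cocycle of $L_w$ as a coboundary in each $L_f$ and map the resulting cochains to $L_b$. Each edge shared by $w$ and $b$ contributes the map $\kappa$ of (\ref{koszul}), so the differential is $K$.

As $\det K\neq0$, the hypercohomology vanishes. On a curve this forces every homology sheaf to have zero cohomology, and in particular to be torsion free.

Both colors occur on $\partial R$. For if $\partial R$ were black, some $L_b$ would inject into the last homology sheaf, which would then have a section. If $\partial R$ were white, the first homology sheaf would be a nonzero subsheaf of some $L_w$, and would have negative Euler characteristic.

Since $R$ is a disc, the homology of $X_R$ is therefore $V_\Z$, in degree $1$. So the outer homology sheaves vanish, and the middle one embeds in its generic stalk. Near $\alpha$, with local coordinate $t$, the complex is the localization of the graded $\Bbbk[t]$-complex whose coefficient of $t^{-i}$ is the subcomplex $\{D_x(\alpha)\geq i\}$. This identifies the middle sheaf with $L\otimes E_R$.
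\end{proof}

\section{Integral models}

Fix spectral data over a finite extension $\Bbbk$ of $\Q_p$, with ring of integers $\oo$ and uniformizer $\pi$. By semistable reduction we may enlarge $\Bbbk$ and choose a regular projective model $\cC$ of $C$ with the following properties. The special fiber $Z$ is reduced, its components are smooth and geometrically irreducible, they cross transversally at rational nodes, and $S$ extends to disjoint sections. Extend $L$ to a line bundle $\cL$ on $\cC$, and write $\omega$ for the relative dualizing sheaf. When $p$ is good we use the smooth model.

Let $R$ have $d+1$ white arcs. Choose $n\geq2$ so that $R$ lies within distance $n$ of the origin and $|D_x(\alpha)|\leq n$ throughout $R$. Implied constants may depend on the model, on $d$ and on $j$, but not otherwise on $R$.

For a finite module $H=\bigoplus_i\oo/\pi^{s_i}$ with $s_1\geq s_2\geq\cdots$, put $T_j(H)=\sum_{i>j}s_i$. We will use the elementary fact that
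\begin{equation}\label{isog}
s_i(H)\leq s_i(H')+\rho\quad\text{if $\pi^\rho H$ is a subquotient of $H'$.}
\end{equation}

A \emph{model} of $E_R$ is an extension of it to a vector bundle $\cF$ on $\cC$. Let $\cO_A$ be the local ring at the generic point of a component $A$ of $Z$. Reflexive sheaves on a regular surface are locally free. So a model is the same as a choice, for each $A$, of a finitely generated $\cO_A$-module $\cF_A$ spanning $V\otimes\Bbbk(C)$.

By Proposition \ref{bundle}, $\cL\otimes\cF$ has no sections, and $H(\cF):=H^1(\cC,\cL\otimes\cF)$ has finite length $h(\cF)$. For $\cF\subset\cF'$ there is an exact sequence
\begin{equation}\label{les}
0\to H^0(\cL\otimes\cF'/\cF)\to H(\cF)\to H(\cF')\to H^1(\cL\otimes\cF'/\cF)\to0 .
\end{equation}

Define full $\oo$-modules in $V$, their relative exponents and $\iota$ as in the Introduction, with $\pi$ in place of $2$ and with indices measured by length. A family $N=(N_A)$ of full modules defines the \emph{constant model} $\cE_N$, with stalks $N_A\otimes\cO_A$. Let $\cE^0$ be the one in which every $N_A$ equals $N^0=V_\Z\otimes\oo$. Let $\delta(N)^2$ be the sum, over all nodes, of the squares of the relative exponents of the two modules meeting there. Put
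\begin{gather}
\beta_\alpha(N_A)=\sum_ii\,\bigl(\iota(N_A,V_\alpha^i)-\iota(N_A,V_\alpha^{i+1})\bigr),\qquad c_A=\deg\cL|_A-\tfrac12\deg\omega|_A,\notag\\
\Phi(N)=\sum_A\Bigl(c_A\,\iota(N_A,V)+\sum_{\alpha\text{ meeting }A}\beta_\alpha(N_A)\Bigr)-\frac{\delta(N)^2}2.\label{phi}
\end{gather}

\begin{proposition}\label{RR}
$h(\cE^0)-h(\cE_N)=\Phi(N)$. In particular $\Phi$ attains a maximum, and $0\leq\max\Phi\leq h(\cE^0)$.
\end{proposition}

\begin{proof}
It suffices to compare the changes of the two sides when one module $N_A$ is enlarged by length one. The quotient of the two models is a line bundle $\mathcal Q$ on $A$. A generator of the quotient of the two modules trivializes $\mathcal Q$ away from $S$ and the nodes. By (\ref{les}), the left side increases by $\chi(\cL\otimes\mathcal Q)$. We compute $\deg\mathcal Q$ from local contributions.

Near a section $\alpha$, choose a basis of $V$ adapted to the filtration $V_\alpha^\bullet$ and to both modules. Both models split in this basis. If the basis vector being divided by $\pi$ has filtration degree $i$, then the contribution is $i$. This is also the increase of $\beta_\alpha$.

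Near a node $A\cap B$, write $\pi=xy$ with $A=\{x=0\}$. Choose a basis $(v_s)$ of $N_B$ such that $(\pi^{r_s}v_s)$ is a basis of $N_A$ and the enlargement lowers $r_1$ by one. Then $\mathcal Q$ is generated by $x^{r_1-1}v_1=y^{1-r_1}\pi^{r_1-1}v_1$, so the contribution is $r_1-1$. The corresponding part of $-\delta^2/2$ increases by $r_1-\frac12$.

If $A$ has genus $g_A$ and $\nu_A$ nodes, then $\deg\omega|_A=2g_A-2+\nu_A$. Hence $\chi(\cL\otimes\mathcal Q)=\deg\cL|_A+\deg\mathcal Q+1-g_A$ equals the increase of $\Phi$.
\end{proof}

Next we locate a maximizer. Let $\gamma(N)$ be the integer vector that lists the relative exponents at the nodes, the relative exponents of each $N_A$ and $N^0$, and the numbers $\iota(N_A,W)$ for the finitely many subspaces $W$ spanned by differences $[s]-[t]$. Then $\Phi+\delta^2/2$ is a linear form in $\gamma$ with coefficients $O(n)$.

The entries of $\gamma(N)$ are valuations of quantities that are first-order definable from bases of the $N_A$. The coordinatewise valuation of a definable subset of $(\Bbbk^\times)^m$ is a Presburger set \cite[Theorem 6]{Cl}. Such a set is a finite union of sets of the form
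\begin{equation}\label{semilinear}
\{\gamma_0+x_1\gamma_1+\dots+x_r\gamma_r:\ x\in\Z_{\geq0}^r\}
\end{equation}
by \cite[Theorem 2]{Cl}. Fix such a description of the set of all $\gamma(N)$. It depends on $R$ only through $d$.

\begin{lemma}\label{near}
For every $N$ we have $\Phi(N)\leq O(n(1+\delta(N)))-\delta(N)^2/2$. The maximum of $\Phi$ is attained at a point (\ref{semilinear}) with $x=O(n)$. If $Z$ is smooth, then $\max\Phi=O(n)$.
\end{lemma}

\begin{proof}
Write $\gamma(N)$ as in (\ref{semilinear}), and let $Qx$ be the part of $\sum x_i\gamma_i$ that records the exponents at the nodes. The monoid of nonnegative integer solutions $(x,y^+,y^-)$ of $Qx=y^+-y^-$ is finitely generated. Express $(x,(Qx)_+,(Qx)_-)$ as a sum of generators, and collect those with $y^+=y^-=0$. This gives $x=x'+x''$ with $x',x''\geq0$, $Qx''=0$ and $x'=O(|Qx|)=O(1+\delta(N))$.

Along the progression $x'+\Z_{\geq0}x''$, the number $\delta$ is constant, and $\Phi$ is affine and bounded above. So the value of $\Phi$ at $x'$ is at least $\Phi(N)$. This proves the inequality. A maximizer has $\Phi\geq0$, hence $\delta=O(n)$, and we may replace its $x$ by $x'$. If $Z$ is smooth, then $\delta=0$.
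\end{proof}

The next two lemmas show that constant models account for almost all of $H(\cE^0)$. Differentiation of $V$-valued functions is a connection $\nabla\colon E_R\to E_R\otimes\omega_C(S)$. Call a model \emph{horizontal} if $\nabla\cF\subset\cF\otimes\omega(S)$. It is enough to check this on the stalks $\cF_A$. Constant models are horizontal.

Fix a relatively ample divisor on $\cC$ that is effective, horizontal and disjoint from the nodes, and let $\Omega$ be its line bundle. Choose it so that $\Omega$ and $\Omega\otimes\omega(S)^{-1}$ are globally generated on $Z$, and $H^1(Z,\Omega^i)=0$ for $i\geq1$. Let $c$ be the number of components of $Z$, and put $j_0=cd^2\deg\Omega$.

\begin{lemma}\label{langton}
There is a horizontal model $\cF$ such that $H(\cF)$ is a quotient of $H(\cE^0)$ and has at most $j_0$ generators.
\end{lemma}

\begin{proof}
Among the horizontal models $\cF\supset\cE^0$ for which $H(\cE^0)\to H(\cF)$ is onto, choose one with $h(\cF)$ least. Put $\bar\cF=\cF/\pi\cF$. Let $\cG_i\subset\bar\cF$ be the sum of the images of all maps $\cL^{-1}\otimes\Omega^i\to\bar\cF$, so that $\cG_0\supset\cG_1\supset\cdots$.

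We claim that $\nabla\cG_i\subset\cG_{i-1}\otimes\omega(S)$ for $i\geq1$. The connection induces an $\cO_Z$-linear map $\cG_i\otimes\omega(S)^{-1}\to\bar\cF/\cG_i$. Its source is a quotient of a sum of copies of $\cL^{-1}\otimes\Omega^{i-1}$. Every map from this line bundle to $\bar\cF/\cG_i$ lifts to $\bar\cF$, because $\cL\otimes\Omega^{1-i}\otimes\cG_i$ is a quotient of copies of $\Omega$ and so has no $H^1$. The claim follows.

Suppose that $\cG_{cd}\neq0$. For $0\leq i\leq cd$, the sum of the ranks of $\cG_i$ on the components then lies between $1$ and $cd$. So for some $i\geq1$, the nonzero sheaves $\cG_i$ and $\cG_{i-1}$ agree at all generic points. Identify $\bar\cF$ with $\pi^{-1}\cF/\cF$, and let $\cF'$ be the model whose stalks $\cF'_A$ are the preimages of those of $\cG_i$. By the claim, $\cF'$ is horizontal.

The sheaf $\cL\otimes\cF'/\cF$ contains $\cL\otimes\cG_i$ with finite colength, and the latter is a nonzero quotient of copies of $\Omega^i$. So $\cL\otimes\cF'/\cF$ has a nonzero section and no $H^1$. By (\ref{les}), $H(\cF')$ is a proper quotient of $H(\cF)$, a contradiction.

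Thus $\cL\otimes\bar\cF\otimes\Omega^{-cd}$ has no sections, and $h^0(\cL\otimes\bar\cF)\leq d\cdot cd\deg\Omega=j_0$. The Euler characteristic is zero, so $H(\cF)/\pi H(\cF)=H^1(Z,\cL\otimes\bar\cF)$ has dimension at most $j_0$.
\end{proof}

\begin{lemma}\label{dwork}
For the model $\cF$ of Lemma \ref{langton}, there is a constant model with $\cF\subset\cE_N\subset\pi^{-m}\cF$ and $m=O(\log n)$.
\end{lemma}

\begin{proof}
We construct $N_A$ for each component $A$ in three steps. Choose $t\in\cO_A$ whose reduction is a separating variable on $A$, and put $\partial=d/dt$. The operators $\partial^{[i]}=\partial^i/i!$ preserve $\cO_A$, because this ring is essentially \'etale over $\oo[t]$. Since $\cF$ is horizontal, $\partial$ preserves $\cF_A$.

\medskip
\emph{Step 1. The module $\cF_A$ has generators of degree $O(n)$.}
Fix a closed point $z\in A$ that is not a node. Suppose that $H^1(Z,\cL\otimes\bar\cF\otimes\Omega^a(-z))\neq0$. By duality there is a nonzero map $\cL\otimes\bar\cF\to\omega_Z(z)\otimes\Omega^{-a}$. Its image $\mathcal I$ has $\chi(\mathcal I)\leq O(1)-a$. But $\mathcal I$ is a quotient of $\cL\otimes\bar\cF$, so $\chi(\mathcal I)\geq-j_0$. Hence this cohomology group vanishes for some $a=O(1)$.

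For this $a$, the sections of $\cL\otimes\bar\cF\otimes\Omega^a$ generate the fiber at $z$ and lift to $\cC$. Put $\mathcal M=\cL\otimes\Omega^a(nS)$ and trivialize $\mathcal M$ at the generic point of $A$. We conclude that $\cF_A$ is generated by finitely many elements of $V\otimes H^0(C,\mathcal M)$.

Let $\varphi_1,\varphi_2,\dots$ be an $\oo$-basis of $H^0(C,\mathcal M)\cap\cO_A$. Write each generator as $s=\sum_\nu c_\nu\varphi_\nu$ with $c_\nu\in V$, and let $N_A$ be the $\oo$-span of all the coefficients $c_\nu$. Then $\cF_A\subset N_A\otimes\cO_A$.

\medskip
\emph{Step 2. Each $c_\nu$ lies in $\sum_{i\leq r}\cO_A\,\partial^{[i]}s$, for some $r=O(n)$.}
The divisor on $\cC$ of a nonzero element of $H^0(C,\mathcal M)$ is an effective horizontal divisor of degree $O(n)$ plus a vertical divisor $\sum m_BB$. So $\sum m_BB$ has intersection number $O(n)$ with every component. The kernel of the intersection matrix consists of the constant vectors, so $m_B-m_A=O(n)$.

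The $\varphi_\nu$ are therefore sections of $\mathcal M(b\sum_{B\neq A}B)$ for some $b=O(n)$. Their reductions are linearly independent sections of a line bundle of degree $r=O(n)$ on $A$. No nonzero combination of them vanishes to order more than $r$ at a geometric point. Hence the matrix $(\partial^{[i]}\varphi_\nu)$, with $0\leq i\leq r$, has full column rank modulo $\pi$. It has a left inverse over $\cO_A$, as required.

\medskip
\emph{Step 3. The Dwork--Robba estimate.}
For $s\in\Bbbk(C)^d$ let $\langle s\rangle=\sum_{i\geq0}\cO_A\,\partial^is$, and put $l=\lfloor\log_pr\rfloor$. We recall the proof from \cite{DR} that
\begin{equation}\label{DReq}
\partial^{[i]}s\in p^{-(d-1)l}\langle s\rangle\qquad(i\leq r).
\end{equation}
Let $u$ be a nonzero coordinate of $s$, and write $s=uy$. Since $u$ is a unit of $\cO_A$ times a power of $\pi$, every quotient $\partial^{[i]}u/u$ lies in $\cO_A$. By the Leibniz rule, $\langle s\rangle=u\langle y\rangle$, and it suffices to prove (\ref{DReq}) for $y$. For $i\geq1$ we have $\partial^{[i]}y=i^{-1}\partial^{[i-1]}(\partial y)$, and $\partial y$ has a zero coordinate. Induction on $d$ gives (\ref{DReq}).

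For $s\in\cF_A$ we have $\langle s\rangle\subset\cF_A$. Steps 2 and 3 now give $N_A\subset p^{-(d-1)l}\cF_A$, and $l=O(\log n)$.
\end{proof}

\begin{proposition}\label{minmax}
For fixed $j\geq j_0$,
\[
\max\Phi-O(n)\leq T_j(H(\cE^0))\leq\max\Phi+O(n\log n).
\]
\end{proposition}

\begin{proof}
Let $N$ be a maximizer as in Lemma \ref{near}. Then $\pi^\rho\cE^0\subset\cE_N\subset\pi^{-\rho}\cE^0$ with $\rho=O(n)$. By (\ref{isog}), the $j$ largest exponents of $H(\cE^0)$ add up to at most $h(\cE_N)+2j\rho$. Proposition \ref{RR} gives the lower bound.

For the upper bound, take $\cF$, $N$ and $m$ from Lemmas \ref{langton} and \ref{dwork}, and put $\delta=\delta(N)$. For each $A$, the model $\cE_N$ contains $N_A\otimes\cO(-nS-b\sum_{B\neq A}B)$ for some $b=O(\delta)$, with equality at the generic point of $A$. Hence $h^1(A,\cL\otimes\cE_N|_A)=O(n+\delta)$. Summing over the components, we find that $H(\cE_N)$ has $O(n+\delta)$ generators.

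The cokernel of $H(\cF)\to H(\cE_N)$ is killed by $\pi^m$, so
\[
h(\cE_N)\leq h(\cF)+O((n+\delta)\log n).
\]
By Lemma \ref{langton}, $h(\cF)$ is at most the sum of the $j$ largest exponents of $H(\cE^0)$. Therefore
\[
0\leq T_j(H(\cE^0))\leq h(\cE^0)-h(\cF)\leq\Phi(N)+O((n+\delta)\log n).
\]
The inequality in Lemma \ref{near} now forces $\delta=O(n)$, and the upper bound follows.
\end{proof}

It remains to compare $H(\cE^0)$ with the Kasteleyn cokernel.

\begin{proposition}\label{compare}
(a) If $\cL(D_f)$ has no cohomology for every lattice point $f$, then $H(\cE^0)\cong\coker K\otimes\oo$.

(b) In general there are integers $\chi_x$, independent of $R$, such that $\chi_{x+\tau}$ is a polynomial in the period $\tau$ and
\[
T_j(\coker K\otimes\oo)=T_j(H(\cE^0))-\sum_{x\in X_R}(-1)^{\dim x}\chi_x+O(n).
\]
\end{proposition}

\begin{proof}
Form the complex (\ref{monad}) on $\cC$, with the bundles $\cL(D_x)$. Its fiber at a point off $S$ is the chain complex of $X_R$. At a point of the section $\alpha$, the entries between cells with different values of $D_x(\alpha)$ are replaced by zero.

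In each of the two boundary matrices, a spoke has at most one entry $+1$ and at most one entry $-1$. So all these matrices are totally unimodular, and their ranks do not depend on the field. By Proposition \ref{bundle}, every fiber is exact at both ends. The only homology sheaf is therefore a vector bundle, and its stalks show that it is $\cL\otimes\cE^0$. Thus the hypercohomology of the complex is $H(\cE^0)$.

\medskip
(a) The sequences (\ref{koszul}) are exact on $\cC$, since the sections are disjoint. The only cohomology groups of the terms are the free rank one modules $H^1(\cL(D_w))$ and $H^0(\cL(D_b))$, and each $\kappa$ is an isomorphism between them. The dual graph is connected, so the bases in (S4) generate these modules after a common rescaling. The spectral sequence gives the assertion.

\medskip
(b) By (S3), choose functions $z^\tau$, multiplicative in $\tau$, such that multiplication by $z^\tau$ identifies $L_{x+\tau}$ with $L_x$. This identification commutes with the maps $\kappa$, so it multiplies all the bases in (S4) by one scalar. Rescale $z^\tau$ to make that scalar $1$. On $\cC$ it identifies $\cL(D_{x+\tau})$ with $\cL(D_x+Z_\tau)$, where the vertical divisor $Z_\tau$ is linear in $\tau$.

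It follows that, for $x$ in $R$, the torsion in the cohomology of $\cL(D_x)$ is killed by $\pi^{O(n)}$. Also, the free part differs from the span of the chosen basis vector by a factor $\pi^{O(n)}$.

Let $\chi_x$ be the length of $H^0(\cL(D_x))$ minus the length of $H^1(\cL(D_x))$, where a free part is measured by its index relative to that span. Differences of these numbers under vertical twists are Euler characteristics of quotient sheaves. The computation in Proposition \ref{RR}, in rank one, shows that $\chi_{x+\tau}$ is a polynomial of degree at most two in $\tau$. Counting lengths in the spectral sequence gives
\begin{equation}\label{lengths}
h(\cE^0)=\operatorname{length}(\coker K\otimes\oo)+\sum_{x\in X_R}(-1)^{\dim x}\chi_x .
\end{equation}

The spectral sequence also gives a submodule $P_b/KP_w$ of $H(\cE^0)$ whose quotient is killed by $\pi^{O(n)}$. Here $P_b=\bigoplus_bH^0(\cL(D_b))$, and $P_w$ is the kernel of the first differential on $\bigoplus_wH^1(\cL(D_w))$, modulo torsion. Both lie within a factor $\pi^{O(n)}$ of the spans of the chosen bases. By (\ref{isog}), corresponding exponents of $H(\cE^0)$ and $\coker K\otimes\oo$ differ by $O(n)$. Subtracting the $j$ largest from (\ref{lengths}) proves (b).
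\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{domino} and \ref{young}}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Start all the boundary paths at the same lattice point. The number of white arcs of $R_n$ does not depend on $n$. By Lemma \ref{dents}, $v_p(\M_j(R_n))$ is $T_j(\coker K\otimes\oo)$ divided by the ramification index of $\Bbbk$. If $p$ is good, this is $O(n\log n)$ by Lemma \ref{near} and Propositions \ref{minmax} and \ref{compare}(a).

For arbitrary $p$, we first show that
\begin{equation}\label{quad}
\max\Phi=e'n^2+O(n)\quad\text{for some }e'\in\Q.
\end{equation}
By (S3), $D_x(\alpha)=\ell_\alpha(x)+O(1)$ for a linear form $\ell_\alpha$ that is integral on periods. Let $V_\alpha(R_n,y)$ be spanned by the differences of white arcs that meet a common component of $R_n\cap\{\ell_\alpha\geq y\}$. A path between white arcs is homologous, relative to the white arcs, to a cycle of $X_{R_n}$ within a bounded distance of it. Hence
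\[
V_\alpha(R_n,i+O(1))\subset V_\alpha^i\subset V_\alpha(R_n,i-O(1)).
\]

The region $R_n$ is carried onto $nP$ by a homeomorphism that moves points by a bounded distance. Each white arc stays within a bounded distance of $n$ times a fixed vertex, or a fixed union of sides, of $P$. So $V_\alpha^i=V_\alpha(P,i/n)$, unless $i$ is within $O(1)$ of the value of $n\ell_\alpha$ at a vertex of $P$. The subspace $V_\alpha(P,y)$ changes only at the values of $\ell_\alpha$ at the vertices. Thus $\beta_\alpha$ is $n$ times a fixed rational linear form in $\gamma$, up to an error $O(|\gamma|)$.

On each set (\ref{semilinear}), for $x=O(n)$, we get $\Phi=n\ell(x)-\frac12|Qx|^2+O(n)$, where $\ell$ and $Q$ are fixed rational linear maps. By Lemma \ref{near}, we may restrict $x$ to $[0,an]^r$ for a fixed integer $a$. So (\ref{quad}) holds with $e'$ the largest of the maxima of the functions $\ell(x)-\frac12|Qx|^2$ on $[0,a]^r$. A concave rational quadratic function has a rational maximum on a rational box.

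Next consider the sum $\sum(-1)^{\dim x}\chi_x$ in Proposition \ref{compare}(b). It adds up polynomials of position over the translates of finitely many objects inside $R_n$, with a local correction along the white arcs. Summation by parts turns it into a sum of polynomials of position along the boundary path $u_1w_1^n\cdots u_rw_r^n$. It is therefore a polynomial $q(n)$ with rational coefficients.

By Propositions \ref{minmax} and \ref{compare}(b), for $j\geq j_0$ we have
\[
-O(n)\leq T_j(\coker K\otimes\oo)-\bigl(e'n^2-q(n)\bigr)\leq O(n\log n).
\]
Since $1\leq\M(R_n)\leq\exp O(n^2)$, the polynomial $q$ has degree at most two. This proves (\ref{maineq}), with $e_p$ rational, nonnegative and independent of $j$. The bound for $\M(R_n)$ follows from the left inequality, because $\M_j(R_n)$ divides $\M(R_n)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{domino}}]
Translate $R$ so that it lies near the origin. Take $\Bbbk=\Q_p$, and let $\cC$ be the conic (\ref{conic}) over $\Z_p$, with $\cL$ trivial. It is regular, and the four sections are disjoint for every $p$.

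The bundles $\cO(D_f)$ are restrictions of $\cO(-1,0)$ or $\cO(0,-1)$, and have no cohomology on any fiber. So Proposition \ref{compare}(a) applies. We may take $\Omega=\omega(S)=\cO(1,1)$, which gives $j_0\leq4d^2$. For odd $p$ the conic is smooth, and we conclude as in the previous proof.

For $p=2$ the special fiber consists of the lines $A=\{Y=1\}$ and $B=\{X=1\}$, which meet once. The sections $X=0,\infty$ meet $A$, the other two meet $B$, and $c_A=c_B=\frac12$. The spokes are the half-diagonals of the black squares. So $V^i_{X=\infty}$ and $V^{-i}_{X=0}$ are the two subspaces attached to the bishop line $x_1=i$. Summation by parts gives
\[
\beta_{X=0}(N_A)+\beta_{X=\infty}(N_A)=F_+(N_A)-\iota(N_A,V),
\]
and similarly on $B$. Since $\iota(N_A,V)-\iota(N_B,V)=\sum\sigma_s$, the function $\Phi$ is exactly the expression in (\ref{edef}). Part (a) now follows from Proposition \ref{RR}, and part (b) from Proposition \ref{minmax} and Lemma \ref{dents}.
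\end{proof}

\begin{remark}\label{corank}
The number $e(R)$ is at least the corank of $K$ modulo $2$. Indeed, the sections of $\cE^0|_A$ are spanned by monomials $vX^i$. Let $W_A\subset N^0/2N^0$ be the span of their coefficients $v$, and define $W_B$ in the same way. Let $N_A$ and $N_B$ be the corresponding modules between $N^0$ and $\frac12N^0$.

The subbundles of $\cE^0|_A$ and $\cE^0|_B$ with generic fibers $W_A$ and $W_B$ are globally generated. The quotient $\cE_N/\cE^0$ is the kernel of the map from their direct sum onto $W_A+W_B$ at the node. So it has no $H^1$, and it contains all sections of $\cE^0/2\cE^0$. Hence $\Phi(N)=h^0(\cE^0/2\cE^0)$, which is the corank.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{young}}]
We work in the coordinates of the diagram. The white arcs correspond to the bottom side, numbered $0$, and to the top sides $1,\dots,d$, at heights $y_1>\dots>y_d$. A bishop meets arc $t$ at the vertices of that side that are not reflex corners. For $t\geq2$ it also meets the arc at the center of the missing box in the reflex corner.

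Put $v_t=[t]-[0]$, and let $\rho_t$ be the sum of the coefficients of $[1],\dots,[t]$. Then $\rho_{t'}(v_t)$ is $1$ if $t\leq t'$, and $0$ otherwise. Given $N$ and $N'$, define $p_t$ and $q_t$ by
\[
N\cap\Q_2v_t=2^{-p_t}\Z_2v_t,\qquad\rho_t(N')=2^{-q_t}\Z_2 .
\]
Call the pair \emph{diagonal} if $N$ is the smallest, and $N'$ the largest, module with these values. The expression in (\ref{edef}) is symmetric in the two directions, so we may let $N$ correspond to the vertical bishop lines.

A vertical bishop line whose part in $\lambda$ ends on side $t$ has the subspaces $\langle v_1,\dots,v_t\rangle$ and $\langle v_t,\dots,v_d\rangle$. It contributes at most $p_t$, with equality for a diagonal pair.

Consider the horizontal line at height $y+\frac12$, and let $t$ be the number of top sides of height at least $y$. The upper half-plane joins the arcs $1,\dots,t$. The lower one joins the arcs $0,t+1,\dots,d$, and also arc $t$ when $y=y_t$. The direct sum of the two subspaces is $V$ if $y=y_t$, and $\ker\rho_t$ otherwise. So the line contributes at most $0$ or $-q_t$, respectively. Equality holds for a diagonal pair, because every $\rho_{t'}$ vanishes on one of the two subspaces.

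Give the letters in the $t$-th run of $\U$'s in $W_0$ the weight $p_t$, and those in the $t$-th run of $\D$'s the weight $-q_t$. We have shown that
\begin{equation}\label{wordbound}
\Phi\leq\operatorname{wt}(W_0)+\Bigl(\sum_tq_t-\iota(N',V)\Bigr)-\sum_s\frac{\sigma_s(\sigma_s+1)}2 .
\end{equation}
For a diagonal pair, equality holds and the bracket vanishes.

The nonzero $r\times r$ minors of $(\rho_{t'}(v_t))$ equal $1$, and they come from the subwords $(\U\D)^r$ of $W_0$. Taking exterior powers, we see that such a subword has weight at most $\sigma_1+\dots+\sigma_r$. For a diagonal pair this bound is attained.

Let $r_k=m_k-m_{k+1}$ be the number of peaks of $W_k$. Each peak of $W_{k+1}$ encloses a peak of $W_k$, so $d=r_0\geq r_1\geq\cdots$. Also $\sum_kkr_k=\sum_{k\geq1}m_k$.

\medskip
\emph{Upper bound.} For $k\geq1$, the peaks of $W_k$ have total weight at most
\[
\sigma_1+\dots+\sigma_{r_k}\leq kr_k+\sum_s(\sigma_s-k)_+.
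\]
The peaks of $W_0$, together with the bracket in (\ref{wordbound}), contribute $\sum p_t-\iota(N',V)\leq\sum\sigma_s$. For every integer $\sigma$ we have $\sum_{k\geq0}(\sigma-k)_+\leq\sigma(\sigma+1)/2$. Adding these estimates gives $\Phi\leq\sum kr_k$.

\medskip
\emph{Lower bound.} Fix $k$ with $W_k$ nonempty. Each peak of $W_k$ encloses a Dyck factor of $W_0$ of height exactly $k$. Cut $W_0$ at a highest point of each such factor, and also just after the $\D$ of each valley of $W_k$. These cuts lie at peaks and at valleys of $W_0$, respectively. They divide $W_0$ into $r_k$ rising and $r_k$ falling stretches, and the rising stretches have total net rise $m_k+kr_k$.

Let $p_t$, respectively $q_t$, be the number of $k$ for which the $t$-th run of $\U$'s, respectively of $\D$'s, lies in a rising stretch. Take the corresponding diagonal pair. Then $\operatorname{wt}(W_0)=\sum_k(m_k+kr_k)$.

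Level $k$ contributes at most $\min(r,r_k)$ to the weight of a subword $(\U\D)^r$, with equality when $r=d$. So $\sigma$ is majorized by the partition conjugate to $(r_0,r_1,\dots)$. By convexity,
\[
\sum_s\frac{\sigma_s(\sigma_s+1)}2\leq\sum_k(k+1)r_k=\sum_{k\geq0}m_k .
\]
Hence $\Phi\geq\sum kr_k$.
\end{proof}

\section{Concluding remarks}

The prime $2$ is special for dominoes because the conic (\ref{conic}) breaks into two lines modulo $2$. The triangular numbers in (\ref{edef}) come from the node where these lines meet. The prime $5$ for fortresses corresponds to a similar degeneration: the spectral curve $5+z+z^{-1}+w+w^{-1}=0$ becomes $(z+w)(1+z^{-1}w^{-1})=0$ modulo $5$.

It remains open whether (\ref{maineq}) holds with $j=0$, even with an error $o(n^2)$. Our method gives no subquadratic bound on the $p$-adic valuations of the boundedly many largest invariant factors of $K$. It would also be interesting to find a combinatorial evaluation of (\ref{edef}) for all polygons, extending Theorem \ref{young}.

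\begin{thebibliography}{99}
\bibitem{BL} G. T. Barkley and R. I. Liu, \emph{Channels, billiards, and perfect matching 2-divisibility}, Electron. J. Combin. 28(2) (2021), P2.51.
\bibitem{BCT} C. Boutillier, D. Cimasoni and B. de Tili\`ere, \emph{Minimal bipartite dimers and higher genus Harnack curves}, Probab. Math. Phys. 4 (2023); arXiv:2112.12622.
\bibitem{CiucuRS} M. Ciucu, \emph{Enumeration of perfect matchings in graphs with reflective symmetry}, J. Combin. Theory Ser. A 77 (1997), 67--97.
\bibitem{CiucuPP} M. Ciucu, \emph{Perfect matchings and perfect powers}, J. Algebraic Combin. 17 (2003), 335--375.
\bibitem{Cl} R. Cluckers, \emph{Presburger sets and p-minimal fields}, J. Symbolic Logic 68 (2003), 153--162.
\bibitem{Cohn} H. Cohn, \emph{2-adic behavior of numbers of domino tilings}, Electron. J. Combin. 6 (1999), R14.
\bibitem{CN} D. Cook II and U. Nagel, \emph{Syzygy bundles and the weak Lefschetz property of monomial almost complete intersections}, preprint, 2016.
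\bibitem{Doug} C. Douglas, \emph{An illustrative study of the enumeration of tilings: conjecture discovery and proof techniques}, manuscript, 1996.
\bibitem{Dunk} A. Dunkelberg, \emph{One and seven-eighths divisibility problems of Propp}, arXiv:2609.38493.
\bibitem{DR} B. Dwork and P. Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. 259 (1980), 559--577.
\bibitem{EKLP} N. Elkies, G. Kuperberg, M. Larsen and J. Propp, \emph{Alternating-sign matrices and domino tilings}, J. Algebraic Combin. 1 (1992), 111--132 and 219--234.
\bibitem{Fock} V. V. Fock, \emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289.
\bibitem{GK} A. B. Goncharov and R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 747--813.
\bibitem{IU} A. Ishii and K. Ueda, \emph{Dimer models and the special McKay correspondence}, Geom. Topol. 19 (2015), 3405--3466.
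\bibitem{Kly} A. A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. 35 (1990), 337--375.
\bibitem{Kup} G. Kuperberg, \emph{Kasteleyn cokernels}, Electron. J. Combin. 9 (2002), R29.
\bibitem{Lai} T. Lai, \emph{A generalization of Aztec diamond theorem, part I}, arXiv:1310.0851.
\bibitem{Lan} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.
\bibitem{Ok} A. Okounkov, \emph{Noncommutative geometry of random surfaces}, arXiv:0907.2322.
\bibitem{Propp} J. Propp, \emph{Enumeration of matchings: problems and progress}, in New Perspectives in Algebraic Combinatorics, MSRI Publ. 38, Cambridge Univ. Press, 1999, 255--291.
\bibitem{Speyer} D. E. Speyer, \emph{Perfect matchings and the octahedron recurrence}, J. Algebraic Combin. 25 (2007), 309--348.
\end{thebibliography}
\end{document}
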